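\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Explicit sections for polar actions on Damek-Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kollross has shown that certain polar representations with abelian sections give rise to polar actions on Damek-Ricci spaces. We give a short elementary proof of this theorem. In suitable coordinates, a section is a Euclidean half-space or hemisphere, and the definition of polarity can be verified directly. We also prove the converse.
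\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}


Let a Lie group~$G$ act properly by isometries on a Riemannian manifold~$M$. A \emph{section} is a connected closed embedded submanifold $\Sigma\subseteq M$ which meets every orbit and satisfies $T_p\Sigma\perp T_p(G\cdot p)$ at each of its points~$p$. The action is \emph{polar} if it has a section. For an orthogonal representation, sections are, as usual, linear subspaces.

Most of the work on polar actions concerns symmetric spaces. On real hyperbolic spaces they were classified by Wu~\cite{wu}, and on complex hyperbolic spaces by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Kollross~\cite{DDK}. Kollross~\cite{K} extended the family of examples in~\cite[Theorem~A(ii)]{DDK} to the harmonic spaces of Damek and Ricci~\cite{DR}, most of which are not symmetric. The purpose of this article is to give a simpler proof of his result, which reads as follows; the notation is explained in Section~\ref{sec:drsp}.

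\begin{theorem}[{\cite[Theorem~1.1]{K}}]\label{thm:main}
Consider a Damek-Ricci space~$S$ with Lie algebra $\g{s}=\g{a}\oplus\g{v}\oplus\g{z}$ and linear subspaces $\g{b}\subseteq\g{a}$, $\g{w}\subseteq\g{v}$. Then $\g{b}\oplus\g{w}\oplus\g{z}$ is the Lie algebra of a closed connected subgroup~$H$ of~$S$. Let $Q$ be a closed subgroup of~$A(N)$ which preserves~$\g{w}$. If the representation of~$Q$ on the orthogonal complement $\g{w}^\perp\subseteq\g{v}$ has a section~$\ell$ with $J_X\ell\perp\ell$ for every $X\in\g{z}$, then $Q\ltimes L(H)$ acts polarly on~$S$.
\end{theorem}

The standing assumptions on~$Q$ are those of \cite[Theorem~3.9, Corollary~4.2]{K}, except that we do not need $Q$ to be connected. D\'iaz-Ramos and Lorenzo-Naveiro~\cite{DL} have recently shown that, up to congruence, the examples with trivial~$Q$ exhaust the non-trivial polar homogeneous foliations of the non-compact symmetric spaces of rank one.

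For $\g{b}=0$, the proof in~\cite{K} combines Rouvi\`ere's description~\cite{Rou} of totally geodesic subgroups of~$S$, an infinitesimal criterion for polarity from~\cite{DK}, and a computation of covariant derivatives of Killing fields. For $\g{b}=\g{a}$, a further lemma is used to compose the resulting action with a second polar action on its section.

Our proof needs none of these tools and treats both cases together. We use coordinates $(U,X,t)\in\g{v}\times\g{z}\times\R_{>0}$ in which the group acts on the pair~$(U,t)$ by Euclidean similarities. The hypothesis on~$\ell$ ensures that the coordinate~$X$ does not enter inner products with vectors tangent to the half-space $\ell\times\{0\}\times\R_{>0}$. It then takes only Euclidean geometry to see that this half-space, or the unit hemisphere in it, is a section.

Up to a reparametrization, the coordinates are the usual ones; see~\cite[Chapter~4]{BTV} and the half-space model in~\cite{CH}. The idea behind the argument, that of lifting a section horizontally through a Riemannian submersion, is also known. It occurs in the work of Podest\`a and Thorbergsson~\cite{PT99} on projective spaces, and Mucha~\cite{Mu} used it for principal bundles over compact symmetric spaces. What we add is the observation that Theorem~\ref{thm:main} is an instance of it, for the projection $(U,X,t)\mapsto(U,t)$ onto real hyperbolic space.

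We compute the metric in Section~\ref{sec:drsp} and prove the theorem in Section~\ref{sec:polact}. Section~\ref{sec:conv}, which is not needed for this proof, contains the converse.


\section{Damek-Ricci spaces}\label{sec:drsp}


We use the notation of~\cite{BTV,K}. Let $\g{s}=\g{a}\oplus\g{v}\oplus\g{z}$ be an orthogonal sum of Euclidean vector spaces, where $\g{a}$ is spanned by a unit vector~$A$. Suppose that $\g{s}$ carries a Lie bracket with
\[
[\g{v},\g{v}]\subseteq\g{z},\qquad [\g{v}\oplus\g{z},\g{z}]=0,\qquad [A,U]=\tfrac12U,\qquad [A,X]=X
\]
for $U\in\g{v}$, $X\in\g{z}$. Define $J_X\in\End(\g{v})$ by $\langle J_XU,V\rangle=\langle[U,V],X\rangle$. Let $S$ be the simply connected Lie group with Lie algebra~$\g{s}$, and let $g$ be the left-invariant metric determined by the inner product. One calls $(S,g)$ a \emph{Damek-Ricci space} if $J_X^2=-|X|^2\id_{\g{v}}$ for all $X\in\g{z}$. By the definition of~$J$, a subspace $\ell\subseteq\g{v}$ satisfies
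\begin{equation}\label{eq:abel}
J_X\ell\perp\ell\ \text{ for all }X\in\g{z}\quad\Longleftrightarrow\quad[\ell,\ell]=0.
\end{equation}

Let $N$ be the connected subgroup with Lie algebra $\g{n}=\g{v}\oplus\g{z}$, and let $A(N)$ be the compact group of orthogonal automorphisms of~$\g{n}$ which preserve $\g{v}$ and~$\g{z}$. (The last requirement is automatic for Damek-Ricci spaces, since $\g{z}$ is the center of~$\g{n}$ if $\g{z}\neq0$.) Extended by the identity on~$\g{a}$, its elements define isometric automorphisms of~$S$. For a subgroup $H\subseteq S$, the group of left translations by elements of~$H$ is denoted by~$L(H)$.

Since $S=N\rtimes\exp(\g{a})$ and $N$ is simply connected and nilpotent, we may identify $\g{v}\times\g{z}\times\R_{>0}$ with~$S$ by the diffeomorphism
\[
(U,X,t)\longmapsto\exp(2U+2X)\exp\bigl(2\log(t)A\bigr).
\]
The identity element is $e=(0,0,1)$, and the tangent vector $(V,Y,\tau)$ at~$e$ corresponds to $2(\tau A+V+Y)\in\g{s}$. An element $q\in A(N)$ acts by $q(U,X,t)=(qU,qX,t)$.

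\begin{lemma}\label{lm:coord}
In these coordinates, the multiplication and the metric of~$S$ are
\begin{gather}
(U,X,t)(V,Y,s)=\bigl(U+tV,\;X+t^2Y+t[U,V],\;ts\bigr),\label{eq:mult}\\
\frac14\,g=\frac{|dU|^2+dt^2}{t^2}+\frac{|\theta|^2}{t^4},\qquad\text{where }\ \theta=dX-[U,dU].\label{eq:metric}
\end{gather}
\end{lemma}

\begin{proof}
The adjoint action of $\exp(2\log(t)A)$ is multiplication by~$t$ on~$\g{v}$ and by~$t^2$ on~$\g{z}$. Together with the identity $\exp(x)\exp(y)=\exp(x+y+\frac12[x,y])$ for $x,y\in\g{n}$, this gives~\eqref{eq:mult}. Hence left translation by $(U,X,t)$ maps the tangent vector $(V,Y,\tau)$ at~$e$ to $(tV,\,t^2Y+t[U,V],\,t\tau)$. On this vector, both sides of~\eqref{eq:metric} take the value $|V|^2+\tau^2+|Y|^2$.
\end{proof}


\section{Polar actions}\label{sec:polact}


\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $B=\{1\}$ if $\g{b}=0$ and $B=\R_{>0}$ if $\g{b}=\g{a}$. By~\eqref{eq:mult}, the set $H=\g{w}\times\g{z}\times B$ is a closed connected $Q$-invariant subgroup of~$S$, and its Lie algebra is $\g{b}\oplus\g{w}\oplus\g{z}$. The group $G=Q\ltimes L(H)$ consists of the isometries
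\begin{equation}\label{eq:act}
(U,X,t)\longmapsto\bigl(W+s\,qU,\;Y+s^2qX+s[W,qU],\;st\bigr),
\end{equation}
where $q\in Q$ and $h=(W,Y,s)\in H$. It acts properly: if $C\subseteq S$ is compact and $h\,q(C)$ meets~$C$, then $(q,h)$ lies in the compact set $Q\times\bigl(H\cap C\,Q(C)^{-1}\bigr)$.

Let $P=\ell\times\{0\}\times\R_{>0}$ and define
\[
\Sigma=\begin{cases}
P&\text{if }\g{b}=0,\\
\{(U,0,t)\in P : |U|^2+t^2=1\}&\text{if }\g{b}=\g{a}.
\end{cases}
\]
This is a connected closed embedded submanifold of~$S$. We show that it is a section.

\emph{Every orbit meets~$\Sigma$.} Given $(U,X,t)\in S$, write $U=U_0+U_1$ with $U_0\in\g{w}$, $U_1\in\g{w}^\perp$. Choose $q\in Q$ such that $qU_1\in\ell$, and then $s\in B$ such that $(s\,qU_1,0,st)\in\Sigma$. This point is the image of $(U,X,t)$ under~\eqref{eq:act} if we take $W=-s\,qU_0$ and choose $Y$ so that the middle component vanishes.

\emph{The orbits are orthogonal to~$\Sigma$.} Let $p=(U,0,t)\in\Sigma$ and $\xi=(V,0,\tau)\in T_p\Sigma$. Then $U,V\in\ell$, and hence $\theta(\xi)=-[U,V]=0$ by~\eqref{eq:abel}. Differentiating~\eqref{eq:act} at the identity of~$G$, we see that every $\eta\in T_p(G\cdot p)$ has the form
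\[
\eta=(W+DU+cU,\;Y,\;ct),
\]
where $W\in\g{w}$, $Y\in\g{z}$, $D$ belongs to the Lie algebra of~$Q$, and $c\in\R$, with $c=0$ if $\g{b}=0$. As $\theta(\xi)=0$, formula~\eqref{eq:metric} yields
\[
\frac{t^2}{4}\,g(\xi,\eta)=\langle V,W\rangle+\langle V,DU\rangle+c\,\bigl(\langle V,U\rangle+\tau t\bigr).
\]
The first term vanishes because $\ell\perp\g{w}$, and the second because $\ell$ is orthogonal to the orbit $Q\cdot U$ at~$U$. The third vanishes because either $c=0$, or $(V,\tau)$ is tangent to the unit sphere at~$(U,t)$.
\end{proof}

\begin{remark}
By~\eqref{eq:metric}, the map $(U,X,t)\mapsto(U,t)$ is a Riemannian submersion from~$S$ onto the upper half-space with the hyperbolic metric $4(|dU|^2+dt^2)/t^2$, and its horizontal distribution is $\ker\theta$. The $G$-orbits are the preimages of the orbits of a group of Euclidean similarities. The condition $[\ell,\ell]=0$ says precisely that $P$ is horizontal.
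\end{remark}


\section{The converse}\label{sec:conv}


Formula~\eqref{eq:metric} also shows that the hypothesis of Theorem~\ref{thm:main} is necessary. For $\g{b}=0$ this is part of~\cite[Theorem~3.9]{K}; the argument below applies to $\g{b}=\g{a}$ as well. Here we use a standard fact~\cite[Theorem~4.6]{PaTe}: if $\Sigma$ is a section of a polar action of~$G$ and $p\in\Sigma$, then $T_p\Sigma$ is a section for the representation of the isotropy group~$G_p$ on the normal space of $G\cdot p$ at~$p$.

\begin{proposition}
Let $S$, $\g{b}$, $\g{w}$, $H$ be as in Theorem~\ref{thm:main}, and let $Q\subseteq A(N)$ be any closed subgroup preserving~$\g{w}$. If $Q\ltimes L(H)$ acts polarly on~$S$, then the representation of~$Q$ on~$\g{w}^\perp$ has a section~$\ell$ with $J_X\ell\perp\ell$ for every $X\in\g{z}$.
\end{proposition}

\begin{proof}
Choose a section~$\Sigma$ through~$e$. The orbit of~$e$ is~$H$ and its isotropy group is~$Q$. The normal space at~$e$ is $\g{b}^\perp\oplus\g{w}^\perp$, where $\g{b}^\perp$ is the orthogonal complement of~$\g{b}$ in~$\g{a}$. Thus $T_e\Sigma$ is a section for the action of~$Q$ on this space. It contains~$\g{b}^\perp$, whose elements are fixed by~$Q$. Therefore $T_e\Sigma=\g{b}^\perp\oplus\ell$, where $\ell=T_e\Sigma\cap\g{w}^\perp$ is a section for the action on~$\g{w}^\perp$.

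At every point of~$S$, the vectors $(0,Y,0)$, $Y\in\g{z}$, are tangent to the orbit. By~\eqref{eq:metric}, the pullback of~$\theta$ to~$\Sigma$ is therefore zero, and so is that of~$d\theta$. Since
\[
d\theta\bigl((V,Y,\tau),(V',Y',\tau')\bigr)=-2[V,V'],
\]
evaluation at~$e$ gives $[\ell,\ell]=0$. Now apply~\eqref{eq:abel}.
\end{proof}


\section{Conclusion}\label{sec:concl}


The proof of Theorem~\ref{thm:main} rests only on the two formulas of Lemma~\ref{lm:coord}. In particular, the Clifford relation $J_X^2=-|X|^2\id_{\g{v}}$ plays no role in it, or in the proof of the converse. Both statements thus hold for all the groups~$S$ of Section~\ref{sec:drsp}, with an arbitrary skew-symmetric bracket $\g{v}\times\g{v}\to\g{z}$. On the other hand, it is essential for our argument that the acting group contains the translations by~$\exp(\g{z})$, and we make no claim about other actions on Damek-Ricci spaces.


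\begin{thebibliography}{99}

\bibitem{BTV} J.~Berndt, F.~Tricerri, L.~Vanhecke: \emph{Generalized Heisenberg groups and Damek-Ricci harmonic spaces.} Lecture Notes in Mathematics 1598, Springer, Berlin, 1995.

\bibitem{CH} B.~Csik\'os, M.~Horv\'ath: \emph{Sphere-like isoparametric hypersurfaces in Damek-Ricci spaces.} arXiv:2401.00838.

\bibitem{DR} E.~Damek, F.~Ricci: \emph{A class of nonsymmetric harmonic Riemannian spaces.} Bull. Amer. Math. Soc. \textbf{27} (1992), 139--142.

\bibitem{DDK} J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, A.~Kollross: \emph{Polar actions on complex hyperbolic spaces.} Math. Z. \textbf{287} (2017); arXiv:1208.2823.

\bibitem{DK} J.~C.~D\'iaz-Ramos, A.~Kollross: \emph{Polar actions with a fixed point.} Differential Geom. Appl. \textbf{29} (2011); arXiv:1001.3535.

\bibitem{DL} J.~C.~D\'iaz-Ramos, J.~M.~Lorenzo-Naveiro: \emph{Polar homogeneous foliations on symmetric spaces of rank one.} arXiv:2606.27912.

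\bibitem{K} A.~Kollross: \emph{Polar actions on Damek-Ricci spaces.} Differential Geom. Appl. \textbf{76} (2021); arXiv:2008.02606.

\bibitem{Mu} M.~Mucha: \emph{Polar actions on certain principal bundles over symmetric spaces of compact type.} Proc. Amer. Math. Soc. \textbf{139} (2011); arXiv:1003.2956.

\bibitem{PaTe} R.~S.~Palais, C.-L.~Terng: \emph{A general theory of canonical forms.} Trans. Amer. Math. Soc. \textbf{300} (1987), 771--789.

\bibitem{PT99} F.~Podest\`a, G.~Thorbergsson: \emph{Polar actions on rank-one symmetric spaces.} J. Differential Geom. \textbf{53} (1999), 131--175.

\bibitem{Rou} F.~Rouvi\`ere: \emph{Espaces de Damek-Ricci, g\'eom\'etrie et analyse.} In: Analyse sur les groupes de Lie et th\'eorie des repr\'esentations (K\'enitra, 1999), S\'emin. Congr.~7, Soc. Math. France, Paris, 2003.

\bibitem{wu} B.~Wu: \emph{Isoparametric submanifolds of hyperbolic spaces.} Trans. Amer. Math. Soc. \textbf{331} (1992), 609--626.

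\end{thebibliography}

\end{document}
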